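\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}
\title{Closure and large time behaviour of solutions of the very fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$ and $0<m<(n-2)/n$. We determine all limits of nonnegative solutions of $u_t=\Delta u^m$ in $\R^n\times(0,\infty)$ whose initial values converge weakly. They are exactly the solutions of $u_t=\Delta u^m+\nu$, satisfying $u_t\le u/((1-m)t)$, for which $\nu\ge0$, $t^{-m/(1-m)}\nu$ is nonincreasing in $t$, and $u(0)+\int_0^\infty\nu\,dt$ does not exceed the weak limit of the data. We deduce a complete list of the large time profiles of solutions whose initial value behaves on average like $A|x|^{-q}$, $q<2/(1-m)$. The list is infinite dimensional and each member is attained from smooth data. We also give necessary and sufficient conditions on the initial value for convergence to the classical self-similar solution, in measure, in $L^1_{loc}$, and locally uniformly. For $m=(n-2)/(n+2)$ the results describe the blow-downs of conformally flat Yamabe flows.
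\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{fde}
u_t=\Delta u^m
\end{equation}
describes gas flow in porous media when $m>1$ and diffusion in plasmas when $0<m<1$. For $m=(n-2)/(n+2)$ it is, up to a constant change of the time scale, the Yamabe flow of the metric $u^{4/(n+2)}|dx|^2$. The general theory can be found in \cite{DK}, \cite{V}.

M.A.~Herrero and M.~Pierre \cite{HP} showed that for $0<m<1$ every $0\le f\in L^1_{loc}(\R^n)$ generates a solution in $\R^n\times(0,\infty)$. We denote it by $Sf$ and its value at time $t$ by $S_tf$. It satisfies the Aronson--B\'enilan inequality
\begin{equation}\label{ab}
u_t\le\frac{u}{(1-m)t}.
\end{equation}
If $m>(n-2)/n$, weak convergence of the data implies convergence of the solutions \cite{HP}, \cite{DaK}. The large time behaviour is then governed by averages of the initial value, as it is for $m>1$ \cite{AR}, \cite{KU}. For $m<(n-2)/n$ this continuity fails. H.~Brezis and A.~Friedman \cite{BF} found that a Dirac mass does not diffuse, and Pierre \cite{P} characterized the admissible initial measures by a capacity. Local bounds are available for data in $L^r_{loc}$ with $r>n(1-m)/2$, and not below this exponent \cite{BV}, \cite{V}, \cite{BPQ}.

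Let $q<2/(1-m)$, $u=Su_0$, and
\begin{equation}\label{v}
v(x,t)=t^\alpha u(t^\beta x,t),\qquad \beta=\frac1{2-q(1-m)},\quad\alpha=q\beta .
\end{equation}
S.Y.~Hsu \cite{Hs1} considered $u_0\in L^r_{loc}$, with $r>n(1-m)/2$ and $q<n/r$, which is asymptotic to $A|x|^{-q}$ up to an error in $L^1\cap L^r$. It is proved there that $u$ is a global classical solution and that $v(\cdot,t)$ converges locally uniformly to a solution of
\begin{equation}\label{soliton}
\Delta\Phi^m+\alpha\Phi+\beta x\cdot\nabla\Phi=0 .
\end{equation}
Convergence to other self-similar solutions of \eqref{fde} was obtained later, for instance in \cite{HK}, \cite{CD}, \cite{Hs2}.

We answer two questions about this range of $m$. Which functions can arise as limits of solutions, and in particular as large time profiles? Exactly which data lead to the expected limit?

Throughout the paper
$$
n\ge3,\qquad 0<m<\frac{n-2}n,\qquad p=\frac1m,\qquad s=\frac1{1-m}.
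$$
Thus $1/p+1/s=1$, $2s<n$ and $(n-2)p>n$. We call a family $(\mu_t)_{t>0}$ of nonnegative Radon measures an \emph{input} if $\int\varphi\,d\mu_t$ is a concave function of $t^s$ for every $0\le\varphi\in C_c(\R^n)$. An input is continuous and nondecreasing in $t$. A \emph{relaxed solution} with input $\mu_t$ is a function $0\le u\in C((0,\infty);L^1_{loc})$, bounded in $L^1_{loc}$ as $t\to0$, such that $t^{-s}u$ is nonincreasing in $t$ (this is \eqref{ab}) and
\begin{equation}\label{relaxed}
u(t)-\Delta W(t)=\mu_t\quad\forall t>0,\qquad\mbox{where }W(t)=\int_0^tu^m\,d\tau .
\end{equation}
In differential form,
$$
u_t=\Delta u^m+\nu,\qquad u(0)=\mu_{0+},\qquad \nu=\partial_t\mu\ge0,\qquad \partial_t\nu\le\frac{m\,\nu}{(1-m)t}.
$$
If $\mu_t\equiv\mu$ we call $u$ the \emph{solution with initial value} $\mu$. Let $X$ be the space of distributions $a+\Delta b$ with $a\in L^1_{loc}$, $b\in L^p_{loc}$. We write $f_k\to\mu$ in $X$ if $f_k-\mu=a_k+\Delta b_k$ with $a_k\to0$ in $L^1_{loc}$ and $b_k\to0$ in $L^p_{loc}$. By \eqref{relaxed} the input of a relaxed solution takes values in $X$.

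Our main result identifies the closure of the set of solutions.

\begin{thm}\label{closure}
Let $\sigma$ be a nonnegative Radon measure on $\R^n$.

(i) If $0\le f_k\in L^1_{loc}$ and $f_k\wk\sigma$, then a subsequence of $Sf_k$ converges in measure to a relaxed solution with input $\mu_t\le\sigma$.

(ii) Let $\mu_t$ be any input with $\mu_t\le\sigma$ and $\mu_t\in X$ for all $t$. Then there is a unique relaxed solution $u$ with this input, and there are $0\le f_k\in C_c^\infty(\R^n)$ such that $f_k\wk\sigma$ and $Sf_k\to u$ in measure.
\end{thm}

The source $\nu$ is produced by mass which is stored at small scales and released gradually. The theorem says that the analogue of \eqref{ab} is the only restriction on the release. For example, the source may grow like $t^{m/(1-m)}$ and then stop abruptly. The next result decides when the limit is a prescribed solution. No bound on the data is assumed. For $h\ge0$ let $Ih=(-\Delta)^{-1}h$ be the Newtonian potential, and put
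\begin{align*}
\Cp(E)&=\inf\Big\{\int h^s:\ h\ge0,\ Ih\ge1\mbox{ on }E\Big\},\\
\Theta(f,R,\delta)&=\sup\Big\{\frac{\int_Kf}{\Cp(K)}:\ K\subset B_R\mbox{ compact},\ \operatorname{diam}K\le\delta,\ \Cp(K)>0\Big\}.
\end{align*}

\begin{thm}\label{stability}
Let $0\le f_k\in L^1_{loc}$ and let $u$ be the solution with initial value $\mu$.

(i) $S_tf_k\to u(t)$ in $L^1_{loc}$ for every $t>0$ if and only if $f_k\to\mu$ in $X$.

(ii) $Sf_k\to u$ in measure if and only if there are Borel sets $E_k$ such that $\Cp(E_k\cap B_R)\to0$ for every $R$ and $f_k\chi_{\R^n\setminus E_k}\to\mu$ in $X$.

(iii) $u$ is continuous and $Sf_k\to u$ in $L^\infty_{loc}(\R^n\times(0,\infty))$ if and only if $f_k\wk\mu$ and
\begin{equation}\label{trace}
\lim_{\delta\to0}\limsup_{k\to\infty}\Theta(f_k,R,\delta)=0\quad\forall R>0 .
\end{equation}
\end{thm}

We turn to large times. Fix $q<2s$ and $0\le A\in L^\infty(S^{n-1})$, and set
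$$
\psi_0(x)=A(x/|x|)|x|^{-q},\qquad\psi=S\psi_0,\qquad u_{0,\gamma}(x)=\gamma^qu_0(\gamma x).
$$
Let $\mathcal L$ be the set of measurable functions $\ell(\xi,t)$ on $S^{n-1}\times(0,\infty)$, modulo null sets, which are concave in $t^s$ and satisfy $0\le\ell\le A(\xi)$. For $\ell\in\mathcal L$ let $\Phi_\ell$ be the value at $t=1$ of the relaxed solution with input
\begin{equation}\label{ssinput}
\mu_t=|x|^{-q}\,\ell\big(x/|x|,\,t|x|^{-1/\beta}\big).
\end{equation}

\begin{thm}\label{profiles}
There is $0\le u_0\in L^1_{loc}$ such that $u_{0,\gamma}\wk\psi_0$ as $\gamma\to\infty$ and $v(\cdot,t)\to\Phi$ in measure as $t\to\infty$ if and only if $\Phi=\Phi_\ell$ for some $\ell\in\mathcal L$. The map $\ell\mapsto\Phi_\ell$ is injective and, in the sense of distributions,
\begin{equation}\label{forced}
\Delta\Phi_\ell^m+\alpha\Phi_\ell+\beta x\cdot\nabla\Phi_\ell=-|x|^{-q-1/\beta}\,(\partial_t\ell)\big(x/|x|,|x|^{-1/\beta}\big).
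\end{equation}
Given any function $\kappa$ with $\kappa(r)\to\infty$ as $r\to\infty$, one can take $u_0$ smooth and positive with $u_0(x)\le\kappa(|x|)|x|^{-q}$ for large $|x|$.
\end{thm}

The classical profile $\psi(\cdot,1)$ corresponds to $\ell=A$. Its domain of attraction is the following.

\begin{thm}\label{basin}
Let $0\le u_0\in L^1_{loc}(\R^n)$. Then $v(\cdot,t)\to\psi(\cdot,1)$ as $t\to\infty$

(i) in $L^1_{loc}$ if and only if $u_{0,\gamma}\to\psi_0$ in $X$ as $\gamma\to\infty$;

(ii) in measure if and only if there is a Borel set $E$ such that $\Cp(E\cap B_R)=o(R^{n-2s})$ as $R\to\infty$ and $u_0\chi_{\R^n\setminus E}$ satisfies the condition in (i);

(iii) in $L^\infty_{loc}$ if and only if $u_{0,\gamma}\wk\psi_0$ and
$$
\lim_{\delta\to0}\limsup_{R\to\infty}R^{q-2s}\,\Theta(u_0,R,\delta R)=0 .
$$
\end{thm}

\begin{cor}\label{yamabe}
Let $m=(n-2)/(n+2)$ and $\ell\in\mathcal L$. There is a smooth global Yamabe flow $g(t)=u^{4/(n+2)}|dx|^2$, with time normalized as in \eqref{fde}, such that $g(0)$ is complete, $u_{0,\gamma}\wk\psi_0$, and the pull-backs of $g(t)/t$ by $x\mapsto t^\beta x$ converge in measure to $\Phi_\ell^{4/(n+2)}|dx|^2$. The limit satisfies the soliton equation \eqref{soliton} only if $\ell$ is independent of $t$.
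\end{cor}

Since $|K|^{1-2s/n}\le C\Cp(K)$, H\"older's inequality gives
\begin{equation}\label{Lr}
\Theta(f,R,\delta)\le C\delta^{2s-n/r}\|f\|_{L^r(B_R)}\quad\mbox{for }r>n/(2s).
\end{equation}
Hence Theorem~\ref{basin}(iii) contains the convergence theorem of \cite{Hs1}. It also shows that the factor $\kappa$ in Theorem~\ref{profiles} cannot be replaced by a constant.

The closest earlier result to Theorem~\ref{closure} that we know is elliptic. M.~Marcus and A.C.~Ponce \cite{MP} showed that limits of solutions of $-\Delta w+w^p=f_k$ solve the same equation with a right hand side that may be smaller than the weak limit of $f_k$. Our use of capacity follows P.~Baras and Pierre \cite{BP}. Arrays of small inclusions are familiar from \cite{CM}, \cite{MP}, and data glued along annuli from \cite{VZ}. The main new step is Lemma~\ref{nwave}, which constructs the abrupt source. It was suggested by the first order conservation law that governs the case $m=(n-2)/n$ \cite{GPV}. We do not treat that endpoint here.

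Section two contains the uniqueness and compactness theory of relaxed solutions. Theorem~\ref{closure} is proved in section three and Theorem~\ref{stability} in section four. Section five is devoted to large time behaviour.

We end with some notation. $B_R(x_0)$ is the open ball, $B_R=B_R(0)$, and $\chi_E$ is the characteristic function of $E$. The symbol $\wk$ denotes convergence against $C_c(\R^n)$. Convergence in measure and uniform integrability are always meant on bounded sets. For functions of $(x,t)$, convergence in measure is required for every $t>0$. We write $W[f]$ for the function $W$ associated with $Sf$, and $W_k$ for the one associated with $u_k$.

\section{Uniqueness and compactness of relaxed solutions}

We use the following known results.

\smallskip\noindent(A) $Sf\in C([0,\infty);L^1_{loc})$ is the increasing limit of the bounded solutions with data $\min(f,j)\chi_{B_j}$. It satisfies \eqref{ab}, so it is a solution with initial value $f$ in our sense. The map $S$ preserves order. On $L^1$ it is a contraction semigroup, and $t\mapsto S_tf$ has Lipschitz constant at most $2s\|f\|_1/t_0$ on $[t_0,\infty)$ (\cite{HP}, \cite{BC}). Bounded solutions have an interior modulus of continuity depending only on their local bound (\cite{Sa}).

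\smallskip\noindent(B) (Kato's inequality \cite{K}.) Let $z,G\in L^1_{loc}$ and $\Delta z\ge G$. Then $\Delta H(z)\ge H'(z)G$ for every convex nondecreasing Lipschitz function $H$, where $H'$ is the left derivative. If $\Delta z_j\ge G_j$ for finitely many $j$, then $\Delta\max_jz_j\ge\min\{G_j:z_j=\max_iz_i\}$. Both forms follow by mollification and smooth convex approximation of $H$ or of the maximum.

\smallskip\noindent(C) (Keller--Osserman bound, see \cite{Br}.) If $0\le Y\in L^p_{loc}$ and $\Delta Y\ge(Y/T)^p$ in $B_\delta(x_0)$, then $Y\le CT^s\delta^{-2s/p}$ in $B_{\delta/2}(x_0)$. If the inequality holds in $\R^n$, then $Y=0$.

\smallskip\noindent(D) $\Cp$ is countably subadditive and $\Cp(\lambda E)=\lambda^{n-2s}\Cp(E)$. Put $\mathcal E(\phi)=\int(|\Delta\phi|^s+|\nabla\phi|^{2s})$. If $K\subset\overline{B_\delta(x_0)}$ is compact and $c>\Cp(K)$, there is $\phi\in C_c^\infty(B_{2\delta}(x_0))$ with $0\le\phi\le1$, $\phi=1$ on $K$ and $\mathcal E(\phi)+\delta^{-2s}\int\phi^s\le Cc$. For $\delta=1$ see Section 3.3 and Proposition 5.1.4 of \cite{AH}, or \cite{BP}, together with the Gagliardo--Nirenberg inequality. The general case follows by scaling.

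\smallskip\noindent(E) (Maz'ya--Verbitsky \cite{MV}.) If $g\ge0$ and $\int_Kg\le\e\Cp(K)$ for all compact $K$, then $I[(Ig)^p]\le C\e^{p-1}Ig$ a.e., where $C=C(n,m)$.

\smallskip
Let $u$ be a relaxed solution. We use a representative for which $t^{-s}u(x,t)$ is nonincreasing for every $x$. With $\theta=t^s$ the function $y=t^{1-s}u^m=s\,\partial W/\partial\theta$ is nonincreasing. Hence $W$ is concave in $\theta$ and
\begin{equation}\label{uW}
u=\theta y^p\le(sW/t)^p .
\end{equation}
The derivative of a concave function lies between its difference quotients. Therefore, for relaxed solutions,
\begin{equation}\label{Wtou}
W_k\to W\mbox{ in measure}\quad\Longrightarrow\quad u_k\to u\mbox{ in measure}.
\end{equation}
Let $\eta\in C_c^\infty$, $0\le\eta\le1$, and $e(t)=\int u(t)\eta^{2s}$. Since $(2s-2)p=2s$, H\"older's inequality gives $|\int u^m\Delta\eta^{2s}|\le Ce^{1/p}\mathcal E(\eta)^{1/s}$. By \eqref{relaxed} and Young's inequality,
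\begin{equation}\label{mass}
\sup_{0<t\le T}e(t)\le C\Big(\int\eta^{2s}d\mu_T+T^s\mathcal E(\eta)\Big).
\end{equation}
If $\mu_t\equiv\mu$ and we put $e(0)=\int\eta^{2s}d\mu$, the same bound gives
\begin{equation}\label{mass2}
|e(t)^{1/s}-e(t')^{1/s}|\le C\mathcal E(\eta)^{1/s}|t-t'|\quad\forall t,t'\ge0 .
\end{equation}

\begin{lem}\label{ordered}
(i) If $0\le g\le f\in L^1_{loc}$ and $f=g$ in $B_\delta(x_0)$, then
$$
0\le W[f](t)-W[g](t)\le Ct^s\delta^{-2s/p}\quad\mbox{in }B_{\delta/2}(x_0).
$$
(ii) Let $0\le g_k\le f_k\in L^1_{loc}$ and let $E_k$ be Borel sets. Suppose that $\Cp(E_k\cap B_R)\to0$ and $\int_{B_R\setminus E_k}(f_k-g_k)\to0$ for every $R$. Then $W[f_k]-W[g_k]\to0$ in measure.
\end{lem}

\begin{proof}
Let $Z=W[f]-W[g]$ and $Y=T^{-1}\int_0^TZ\,dt$. Then $Z_t\ge0$ and $Z_t^p\le Sf-Sg=f-g+\Delta Z$. Since $Y\le\int_0^TZ_t\,dt$, Jensen's inequality gives
\begin{equation}\label{Y}
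(Y/T)^p\le f-g+\Delta Y,\qquad Z(T/2)\le2Y .
\end{equation}
Part (i) follows from (C).

For (ii) we approximate $E_k\cap B_R$ from inside by compact sets, apply (D), and let $R\to\infty$ slowly. This gives $\phi_k\in C_c^\infty$, $0\le\phi_k\le1$, with $\mathcal E(\phi_k)+\int\phi_k^s\to0$ and $(1-\phi_k)(f_k-g_k)\to0$ in $L^1_{loc}$. Let $0\le\varphi\in C_c^\infty$, $\eta_k=\varphi(1-\phi_k)$ and $\widetilde Y_k=(1-\phi_k)^{2s-2}Y_k$. Testing \eqref{Y} with $\eta_k^{2s}$,
$$
T^{-p}\int\widetilde Y_k^p\varphi^{2s}\le o(1)+\int\widetilde Y_k\varphi^{2s-2}F(\eta_k),\qquad F(\eta)=2s\eta\Delta\eta+2s(2s-1)|\nabla\eta|^2 .
$$
We have $F(\eta_k)\to F(\varphi)$ in $L^s$. Hence $\widetilde Y_k$ is bounded in $L^p_{loc}$ and every weak limit satisfies $T^{-p}\int Y^p\varphi^{2s}\le\int Y\Delta\varphi^{2s}$ for all such $\varphi$. If $\int\varphi^{2s}=1$, then $Y*\varphi^{2s}$ satisfies the inequality of (C) in $\R^n$ by Jensen's inequality. Thus $Y=0$. As $\widetilde Y_k\ge0$, it follows that $\widetilde Y_k\to0$ in $L^1_{loc}$, and so $Y_k\to0$ in measure.
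\end{proof}

\begin{lem}\label{potential}
Let $0\le g\in L^1$ and $P=Ig$. Then $W[g](t)\le P$ and $P-W[g](t)=I(S_tg)$. If $I(P^p)\le\e^{p-1}P$, then $S_tg=0$ for $t\ge C\e^{1/s}$.
\end{lem}

\begin{proof}
The function $Y=T^{-1}\int_0^TW[g]\,dt-P$ satisfies
$$
\Delta Y=T^{-1}\int_0^TS_tg\,dt\ge(W[g](T)/T)^p\ge(Y_+/T)^p .
$$
By (B) and (C), $Y\le0$. Letting $T\to\infty$ we get $W[g]\le P$. So $P-W[g](t)$ is a nonnegative superharmonic function lying below a potential. By the Riesz decomposition it equals $I(S_tg)$.

Suppose that $I(S_tg)\le aP$ at some time $t$. By \eqref{uW} and the first part applied to the datum $S_tg$, we have $S_{t+\tau}g\le(saP/\tau)^p$. Hence $I(S_{t+\tau}g)\le aP/2$ for $\tau=C(a\e)^{1/s}$. Starting from $t=0$, $a=1$, and summing the resulting geometric series of times, we get the last assertion.
\end{proof}

\begin{lem}\label{comparison}
Let $u_1,u_2$ be relaxed solutions with inputs $\mu^1_t\le\mu^2_t$. Then $W_1\le W_2$. In particular a relaxed solution is determined by its input.
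\end{lem}

\begin{proof}
Extend $u_1$, $W_1$, $\mu^1$ by zero to $t\le0$. Fix $h,T>0$ and put
$$
V(t)=\frac1h\int_{t-h}^tW_1\,d\tau,\qquad Z(t)=V(t)-W_2(t+h),\qquad0\le t\le T .
$$
Then $Z(0)\le0$ and $V_t(x,\cdot)$ is continuous. By Jensen's inequality and the monotonicity of inputs, $\Delta V\ge V_t^p-\mu^2_{t+h}$. Hence
$$
\Delta Z(t)\ge G(t):=V_t(t)^p-u_2(t+h)\ge-(1+T/h)^su_2(h).
$$
Let $Y=\max_{0\le t\le T}e^{-t}Z(t)_+$, so that $Y\le W_1(T)\in L^p_{loc}$. Suppose that $Y(x)>0$ and that the maximum at $x$ is attained at $t^*$. Then $t^*>0$, and the sign of the left derivative gives $V_t(t^*)\ge u_2^m((t^*+h)-)+Z(t^*)$. The function $u_2(x,\cdot)$ can only jump downwards. Therefore
\begin{equation}\label{liminf}
\liminf_{t\to t^*}e^{-t}G(x,t)\ge e^{-t^*}Z(x,t^*)^p\ge Y(x)^p .
\end{equation}
Let $Y_N$ be the maximum of $0$ and the functions $e^{-t}Z(t)-1/N$ with $t=jT/N$, $0\le j\le N$. By (B), $\Delta Y_N\ge G_N$, where $G_N(x)$ is the least of the values $0$ or $e^{-t}G(x,t)$ belonging to the functions which attain the maximum at $x$. If $Y(x)=0$, then $G_N(x)=0$. If $Y(x)>0$, the maximizing times accumulate only at points $t^*$ as above, so $\liminf G_N(x)\ge Y(x)^p$ by \eqref{liminf}. Fatou's lemma yields $\Delta Y\ge Y^p$, and $Y=0$ by (C). Now let $h\to0$.
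\end{proof}

\begin{lem}\label{compact}
Let $u_k$ be relaxed solutions with inputs $\mu^k_t\wk\bar\mu_t$ for every $t>0$. Then there are a subsequence and a relaxed solution $u$, with input $\mu_t$, such that $W_k\to W$ in $C([0,T];L^1_{loc})$ for all $T$, $u_k(t)\to u(t)$ a.e.\ for all $t>0$, $u_k(x,\cdot)\to u(x,\cdot)$ in $L^1_{loc}(0,\infty)$ for a.e.\ $x$, and
\begin{equation}\label{defect}
u_k(t)\wk u(t)+\bar\mu_t-\mu_t,\qquad\mu_t\le\bar\mu_t .
\end{equation}
If $\mu^k_t\le a_k+\Delta b_k$, where $a_k$ converges in $L^1_{loc}$ and $b_k$ converges in $L^p_{loc}$, then $u_k(t)\to u(t)$ in $L^1_{loc}$ and $\mu_t=\bar\mu_t$.
\end{lem}

\begin{proof}
By \eqref{mass} the maps $W_k:[0,T]\to L^p_{loc}$ are uniformly Lipschitz and the measures $\Delta W_k(t)$ are locally bounded. Hence along a subsequence $W_k\to W$ in $C([0,T];L^1_{loc})$, and a.e.\ for each rational $t$. By concavity in $\theta$, for a.e.\ $x$ we have $W_k(x,t)\to W(x,t)$ for all $t$, and $u_k(x,t)\to u(x,t):=(\partial_t^+W)^p$ wherever $W(x,\cdot)$ is differentiable. By \eqref{uW} this convergence is bounded on compact time intervals. The function $t^{-s}u$ is nonincreasing, and $u$ inherits the bound \eqref{mass}. So there is a countable set of exceptional times outside which $u_k(t)\to u(t)$ a.e. Put $\mu_t=u(t)-\Delta W(t)$. We must show that this is an input.

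We use the following remark. Suppose that $0\le Z_k\to Z$ and $G_k\to G$ a.e., all these functions being in $L^1_{loc}$, that $\Delta Z_k\le G_k$, and that $G_k\chi_{\{Z_k\le L\}}$ is uniformly integrable for every $L$. Then $\Delta Z\le G$. Indeed, let $H\in C^1[0,\infty)$ be concave with $H(0)=0$, $0\le H'\le1$ and $H'$ of compact support. By (B), $\Delta H(Z_k)\le H'(Z_k)G_k$. Let $k\to\infty$ by Vitali's theorem, and then let $H'\uparrow1$.

Taking $Z_k=W_k(t)$, $G_k=u_k(t)$ and using \eqref{uW}, we get $\mu_t\ge0$ for nonexceptional $t$. Next let $0<\theta_1<\theta_2$, $0\le\zeta\in C_c^\infty(\theta_1,\theta_2)$, and
$$
Z_k=-\int W_k\zeta''d\theta=\frac1s\int\zeta\,d(-y_k),\qquad
G_k=-\int u_k\zeta''d\theta=\int(\zeta-\theta\zeta')\,d(-y_k^p).
$$
Here we used $u_k=\theta y_k^p$ and $(\theta\zeta'-\zeta)'=\theta\zeta''$. Since $\mu^k$ is concave in $\theta$, we have $\Delta Z_k\le G_k$. As $|\zeta'|\le C\zeta^{1/2}$, for every $\e>0$ we have $|\zeta-\theta\zeta'|\le\e+C_\e\zeta$. Hence
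$$
|G_k|\le\e\,y_k(\theta_1)^p+C_\e'\,y_k(\theta_1)^{p-1}Z_k .
$$
The functions $y_k(\theta_1)$ are bounded in $L^p_{loc}$, so the remark applies. It gives $\int\mu\,\zeta''d\theta\le0$.

Thus for $0\le\varphi\in C_c^\infty$ the function $\langle\mu_t,\varphi\rangle$ agrees for a.e.\ $t$ with a concave function of $\theta$. The monotone function $t^{-s}\int u(t)\varphi$ then agrees a.e.\ with a continuous function, so it is continuous. Hence $u\in C((0,\infty);L^1_{loc})$, there are no exceptional times, and $\mu_t$ is an input. Passing to the limit in \eqref{relaxed} and using Fatou's lemma we obtain \eqref{defect}.

Finally let $\mu^k_t\le a_k+\Delta b_k$ and $z_k=W_k(t)+b_k$. Then $z_k$ is bounded in $L^p_{loc}$ and $\Delta z_k\ge u_k(t)-a_k$. By (B),
$$
\int_{\{z_k>L\}}u_k(t)\varphi\le\int_{\{z_k>L\}}|a_k|\varphi+\int(z_k-L)_+|\Delta\varphi| ,
$$
which tends to $0$ as $L\to\infty$ uniformly in $k$. On $\{z_k\le L\}$ we have $u_k(t)\le(s(L+|b_k|)/t)^p$ by \eqref{uW}. Hence $u_k(t)$ is uniformly integrable, and the last assertion follows.
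\end{proof}

Lemma~\ref{compact} proves Theorem~\ref{closure}(i). Together with Lemma~\ref{comparison} it also gives the following.

\begin{cor}\label{Xconv}
Let $u$ be the solution with initial value $\mu$ and let $0\le f_k\to\mu$ in $X$. Then $S_tf_k\to u(t)$ and $W[f_k](t)\to W(t)$ in $L^1_{loc}$ for every $t>0$.
\end{cor}

\begin{lem}\label{local}
Let $f_k,g_k\ge0$ be bounded in $L^1_{loc}$, and suppose that $Sf_k$ and $Sg_k$ converge in measure to relaxed solutions with inputs $\mu_t$ and $\mu'_t$. If $f_k=g_k$ in an open set $\Omega$ for large $k$, then $\mu_t=\mu_t'$ in $\Omega$.
\end{lem}

\begin{proof}
By comparing both sequences with $\min(f_k,g_k)$ and passing to a subsequence, we may assume that $g_k\le f_k$ and that the convergence is as in Lemma~\ref{compact}. Let $Z_k=W[f_k]-W[g_k]$ and $0<t_0<T$. We have $Sf_k-Sg_k\le p(Sf_k)^{1-m}\partial_tZ_k$. By \eqref{ab},
$$
0\le D_k:=\int_{t_0}^T(S_tf_k-S_tg_k)\,dt\le C(S_{t_0}f_k)^{1-m}Z_k(T).
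$$
By Lemma~\ref{ordered}(i), $D_k$ is bounded in $L^s_{loc}(\Omega)$. It therefore converges in $L^1_{loc}(\Omega)$ to its pointwise limit. Since $D_k=\Delta\int_{t_0}^TZ_k\,dt$ in $\Omega$, we get $\int_{t_0}^T(\mu_t-\mu_t')\,dt=0$ in $\Omega$. Inputs are continuous in $t$, so $\mu_t=\mu_t'$ there.
\end{proof}

\section{Existence of relaxed solutions}

For $0\le f\in C_c^\infty(\R^n)$ let $M_f(t)=\int S_tf$, $t\ge0$. Let $\M$ be the set of finite pointwise limits on $[0,\infty)$ of sequences of finite sums of such functions. By (A) each $M\in\M$ is nonincreasing and $|M'|\le2sM(0)/t$. So these limits are locally uniform on $(0,\infty)$, and $\M$ is closed under pointwise limits of sequences.

The scaling $f^{(\rho)}(x)=\rho^{-2s}f(x/\rho)$ commutes with $S_t$, and $S_{\lambda t}f=\lambda^sS_t(\lambda^{-s}f)$. Hence
$$
M_{f^{(\rho)}}=\rho^{n-2s}M_f,\qquad M_f(\lambda t)=\lambda^sM_{\lambda^{-s}f}(t).
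$$
Thus $\M$ is a convex cone which is invariant under dilations of time. We first show that the mass which a small bump loses at infinity reappears as a source.

\begin{lem}\label{spikes}
Let $0\le f_1,\dots,f_J\in C_c^\infty$, let $Q_1,\dots,Q_J$ be cubes, and put $\omega_t=\sum_jM_{f_j}(t)\chi_{Q_j}$. There are $0\le F_\e\in C_c^\infty$, supported within distance $o(1)$ of $\bigcup Q_j$, such that $F_\e\wk\omega_0$ and $SF_\e$ converges in measure as $\e\to0$ to a relaxed solution with input $\omega_0-\omega_t$.
\end{lem}

\begin{proof}
Define $\rho$ by $\rho^{n-2s}=\e^n$. Then $\rho/\e\to0$. Fix distinct $z_1,\dots,z_J\in[0,1)^n$ and let
$$
F_\e=\sum_j\ \sum_{c\in Q_j\cap\e(z_j+\Z^n)}f_j^{(\rho)}(\cdot-c).
$$
Each bump has mass $\e^nM_{f_j}(0)$, so $F_\e\wk\omega_0$. Let $u$ be a limit of $SF_\e$ given by Lemma~\ref{compact}. Fix $t>0$ and take $L$ so large that all $f_j$ are supported in $B_{L/2}$.

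The centres are separated by a fixed multiple of $\e$. So for any choice of centres $c_\e$ of type $j$ we have $\rho^{2s}F_\e(c_\e+\rho\,\cdot)\to f_j$ in $L^1_{loc}$. By Corollary~\ref{Xconv},
\begin{equation}\label{near}
\e^{-n}\int_{B_{L\rho}(c)}S_tF_\e\to\int_{B_L}S_tf_j\quad\mbox{uniformly over the centres $c$ of type $j$}.
\end{equation}
Let $d(x)$ be the distance to the set of centres. The measure of $\{d<L\rho\}$ tends to zero. On $\{d\ge L\rho\}$,
$$
IF_\e(x)\le C\e^n\sum_c|x-c|^{2-n}\le C+C\e^nd(x)^{2-n}.
$$
By \eqref{uW} and Lemma~\ref{potential}, $S_tF_\e\le C+C(\e^nd^{2-n})^p$ on this set, with $C$ independent of $\e$ and $L$. Since $(n-2)p-n=(p-1)(n-2s)$,
$$
\int_{\{d\ge L\rho\}}(\e^nd^{2-n})^p\le C\e^{n(p-1)}(L\rho)^{n-(n-2)p}=CL^{n-(n-2)p}.
$$
Hence $\limsup\|\chi_{\{d\ge L\rho\}}S_tF_\e-u(t)\|_{L^1(B_R)}\le CL^{n-(n-2)p}$ for all $R$. Combining this with \eqref{near} and letting $L\to\infty$, we get $S_tF_\e\wk u(t)+\omega_t$. By \eqref{defect} the input of $u$ is $\omega_0-\omega_t$. By Lemma~\ref{comparison} the whole family converges.
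\end{proof}

In particular every $M\in\M$ is a convex function of $t^s$.

\begin{lem}\label{realize}
Let $\sigma$, $\mu_t$ be as in Theorem~\ref{closure}(ii). Put $\omega_0=\sigma$ and $\omega_t=\sigma-\mu_t$ for $t>0$. Suppose that $t\mapsto\int\varphi\,d\omega_t$ belongs to $\M$ for every $0\le\varphi\in C_c$. Then the conclusion of Theorem~\ref{closure}(ii) holds. If $\sigma$ is supported in $\overline{B_1}$, the $f_k$ can be taken with support in $B_2$.
\end{lem}

\begin{proof}
Divide $\R^n$ into cubes $Q_i$ of side $\delta=1/k$. Let $\varphi_i\ge0$ be a continuous partition of unity with $\varphi_i$ supported within distance $\delta$ of $Q_i$. For each $Q_i\subset B_k$ with $\int\varphi_i\,d\sigma>0$ choose a finite sum $M_i$ of functions $M_f$ such that
$$
\Big|M_i(t)-\int\varphi_i\,d\omega_t\Big|\le\delta^{n+1}\quad\mbox{for }t=0\mbox{ and for }\delta\le t\le k .
$$
Then $\omega^k_t=\sum_i\delta^{-n}M_i(t)\chi_{Q_i}\wk\omega_t$ for all $t\ge0$. By Lemma~\ref{spikes}, $\mu^k_t=\omega^k_0-\omega^k_t$ is the input of a relaxed solution $u_k$, which is a limit of solutions whose data converge weakly to $\omega^k_0$.

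Fix $\zeta\in C_c^\infty$ with $\zeta\ge\chi_{B_{2n}}$ and put $\zeta_\delta=\delta^{-n}\zeta(\cdot/\delta)$. Writing $\mu_t=a+\Delta b$, we have for large $k$
$$
\mu^k_t\le2\delta+\mu_t*\zeta_\delta=(2\delta+a*\zeta_\delta)+\Delta(b*\zeta_\delta).
$$
By Lemma~\ref{compact} a subsequence of $u_k$ converges to a relaxed solution with input $\mu_t$, which is unique by Lemma~\ref{comparison}. Weak convergence of nonnegative measures is metrizable, and so is the convergence of $W_k$ in Lemma~\ref{compact}. A diagonal argument and \eqref{Wtou} finish the proof.
\end{proof}

It remains to identify $\M$. Heuristically, if mass is fed at the rate $\phi(t)$ into a region of low density, that region stores an amount proportional to $\phi^p$. Passing the mass through many such regions, nested in scale, transforms $\phi$ by the conservation law $\phi_z+(\phi^p)_t=0$, whose solutions approach an N-wave. The proof below replaces this picture by an extremal argument.

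\begin{lem}\label{nwave}
The function $(1-t^s)_+$ belongs to $\M$.
\end{lem}

\begin{proof}
Call $M\in\M$ admissible if $M(0)=1$ and $M(t)\ge1-t^s$ for all $t$. Let
$$
\Lambda=\inf\Big\{\int_0^\infty M\,dt:\ M\mbox{ admissible}\Big\}\ge\int_0^1(1-t^s)\,dt=\frac s{s+1}.
$$
To see that $\Lambda<\infty$, take $0\le f\in C_c^\infty$ with $\int f=1$ and a cut-off function $\varphi$ equal to $1$ near the support of $f$. By Lemma~\ref{ordered}(i) with $g=0$,
$$
1-M_f(t)\le\int(f-S_tf)\varphi=-\int W[f](t)\Delta\varphi\le Ct^s .
$$
So a dilation of $M_f$ is admissible. The potential $If$ is comparable to $(1+|x|)^{2-n}$ and $(n-2)p>n$. Hence $I[(If)^p]\le CIf$, and $M_f$ has compact support by Lemma~\ref{potential}.

Now let $M$ be admissible. Take a small constant $c>0$ and put
$$
g=c\chi_{B_1},\qquad P=Ig,\qquad\Gamma=I(P^p),\qquad h=\frac{\int P^p}{\int g}.
$$
Then $h$ is a fixed multiple of $c^{p-1}$, and $\Gamma\le C_0hP$ with $C_0=C_0(n,m)$. By Lemma~\ref{realize} there are a relaxed solution $u$ with input $(1-M(t))g$ and data $f_k\wk g$, supported in $B_2$, with $Sf_k\to u$. By \eqref{uW} and Lemma~\ref{potential}, $S_tf_k\le C(t)|x|^{(2-n)p}$ for $|x|\ge4$. So \eqref{defect} gives $M_{f_k}(t)\to M(t)\int g+\int u(t)$ for $t>0$. Therefore the function
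$$
\widetilde M(0)=1,\qquad\widetilde M(t)=M(t)+\frac{\int u(t)}{\int g}\quad(t>0)
$$
belongs to $\M$. Passing to the limit in $W[f_k]\le If_k$ and using the Riesz decomposition,
\begin{equation}\label{PW}
W\le P,\qquad P-W(t)=I\big(M(t)g+u(t)\big).
\end{equation}

\emph{A lower bound for $\widetilde M$.} Let $b=s^p(1-ps^pC_0h)$, which is positive for small $c$. Then
$$
s^p(P-b\Gamma)^p\ge s^p(1-s^pC_0h)^pP^p\ge bP^p .
$$
The function $\bar u=s^pt^s(P-b\Gamma)^p$ has $\overline W=t^s(P-b\Gamma)$. It is a relaxed solution with input
$$
\bar u+t^s(g-bP^p)\ge t^sg\ge(1-M(t))g .
$$
By Lemma~\ref{comparison},
\begin{equation}\label{barrier}
W\le t^s(P-b\Gamma).
\end{equation}
By \eqref{PW} this reads $I\big(g+bt^sP^p\big)\le I\big(t^sg+M(t)g+u(t)\big)$. Averaging over large spheres shows that the total masses are ordered in the same way. Hence
$$
\widetilde M(t)\ge1-(1-bh)t^s .
$$
So $t\mapsto\widetilde M(\tau t)$ is admissible, where $\tau=(1-bh)^{-1/s}\ge1+bh/s$.

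\emph{An upper bound for $\int\widetilde M$.} By \eqref{barrier}, $t\ge(W/P)^{1/s}$. So \eqref{uW} gives $u^m\le sP^{1/s}W^{1/p}$, and
$$
u=(u^m)^{p-1}W_t\le s^{p-1}P^{(p-1)/s}W^{1/s}W_t .
$$
Integrating in time and using $W\le P$ and $p/s+1=p$, we get $\int_0^\infty u\,dt\le s^pP^p/(s+1)$. Therefore
$$
\tau\Lambda\le\int_0^\infty\widetilde M\,dt\le\int_0^\infty M\,dt+\frac{s^ph}{s+1}.
$$
The numbers $h$, $b$, $\tau$ do not depend on $M$. Taking the infimum over $M$ we obtain $\Lambda bh/s\le s^ph/(s+1)$. As $c\to0$ we have $b\to s^p$, and so $\Lambda=s/(s+1)$.

A minimizing sequence satisfies $M_j\ge(1-t^s)_+$, and thus converges to $(1-t^s)_+$ in $L^1(0,\infty)$. Since the $M_j$ are monotone, the convergence is pointwise.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{closure}.}
Part (i) was proved in section two. In (ii) the function $t\mapsto\int\varphi\,d\omega_t$ of Lemma~\ref{realize} is nonnegative, nonincreasing and convex in $\theta=t^s$ on $[0,\infty)$. By piecewise linear approximation it is a pointwise limit of finite sums $\sum c_j(1-\theta/\theta_j)_+$ with $c_j\ge0$. By Lemma~\ref{nwave} it belongs to $\M$, and Lemma~\ref{realize} applies.
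\hfill$\square$

\section{Convergence of solutions}

The following lemma separates the mass which takes a long time to diffuse from the rest.

\begin{lem}\label{split}
Let $0\le f\in L^1$ have compact support and let $\lambda>0$. There are a function $0\le g\le f$ and a Borel set $E$ such that $g=f$ a.e.\ outside $E$ and
$$
\int(Ig)^p\le\lambda^{p-1}\int g,\qquad\lambda\Cp(E)\le\int g .
$$
\end{lem}

\begin{proof}
The functional $J(g)=\int g-p^{-1}\lambda^{1-p}\int(Ig)^p$ is concave, and it is upper semicontinuous in $L^1$ by Fatou's lemma. So it attains its maximum at some $g$ in the weakly compact convex set $\{0\le g\le f\}$. Differentiating $J(ag)$ at $a=1$ from the left gives the first inequality.

Let $V=I[(Ig/\lambda)^{p-1}]$. For bounded $h$ with $0\le h\le f-g$, differentiating $J(g+ah)$ at $a=0$ gives $\int h\le\int hV$. Hence $g=f$ a.e.\ outside $E=\{V\ge1\}$. Finally $\Cp(E)\le\int(Ig/\lambda)^p\le\lambda^{-1}\int g$.
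\end{proof}

\noindent\emph{Proof of Theorem~\ref{stability}.} Write $u_k=Sf_k$.

\smallskip\noindent\textbf{Part (i).} Sufficiency is Corollary~\ref{Xconv}. Conversely let $u_k(t)\to u(t)$ in $L^1_{loc}$ for all $t>0$. Then $u_k^m(t)\to u^m(t)$ in $L^p_{loc}$, boundedly for $t\le1$ by \eqref{mass2}. Hence $W_k(1)\to W(1)$ in $L^p_{loc}$, and
$$
f_k-\mu=u_k(1)-u(1)-\Delta(W_k(1)-W(1))\to0\quad\mbox{in }X .
$$

\noindent\textbf{Part (ii).} Sufficiency follows from Corollary~\ref{Xconv}, Lemma~\ref{ordered}(ii) and \eqref{Wtou}. Conversely let $u_k\to u$ in measure. If $0\le h_k\le f_k$ is bounded in $L^1$, then $((Sh_k)^m-u^m)_+$ is bounded in $L^p(\R^n\times(0,t))$ and tends to zero in measure. Hence
\begin{equation}\label{onesided}
(W[h_k](t)-W(t))_+\to0\quad\mbox{in }L^1_{loc}.
\end{equation}

\emph{Step 1: small capacity.} Let $g_k$, $E_k$ be given by Lemma~\ref{split} for $f_k\chi_{B_R}$ and $\lambda$. We claim that for fixed $R$,
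\begin{equation}\label{olambda}
\limsup_{k\to\infty}\int g_k\mbox{ is finite, and it is }o(\lambda)\mbox{ as }\lambda\to\infty .
\end{equation}
Let $0<N<\limsup\int g_k$. Along a subsequence, let $h_k\le g_k$ be the multiple of $g_k$ with mass $N$. Then $\int(Ih_k)^p\le\lambda^{p-1}N$. Define $t$ by $(s/t)^p\lambda^{p-1}=1/2$, so that $t^s$ is a fixed multiple of $\lambda$. By \eqref{uW} and Lemma~\ref{potential}, $\int S_th_k\le N/2$. If $\varphi$ is a cut-off function equal to $1$ on $B_R$, then
$$
N=\int\varphi S_th_k-\int W[h_k](t)\Delta\varphi\le\frac N2+\int W[h_k](t)|\Delta\varphi| .
$$
By \eqref{onesided}, $N\le2\int W(t)|\Delta\varphi|$. As $t\to\infty$, concavity shows that $t^{-s}W$ decreases to a function $Y$ and that $t^{-s}u=y^p$ decreases to $(sY)^p$. By \eqref{relaxed}, $\Delta Y=(sY)^p$. Hence $Y=0$, and \eqref{olambda} follows.

For each $j\ge1$ we can now take $R=j$ and $\lambda$ so large that the resulting $g_k^j$, $E_k^j$ satisfy $\limsup_k\Cp(E^j_k)<1/j$. For fixed $j$, $g^j_k$ is bounded in $L^1$ and $Ig^j_k$ is bounded in $L^p$.

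\emph{Step 2: $W_k\to W$ in measure.} Applying Lemma~\ref{ordered}(ii) along sequences $(j,k_j)$, with the sets $E^j_{k_j}\cup(\R^n\setminus B_j)$, we find
$$
\lim_{j\to\infty}\limsup_{k\to\infty}\int_{B_R}\min\big(1,W_k(t)-W[g^j_k](t)\big)=0\quad\forall R,t>0 .
$$
With \eqref{onesided} this gives $(W_k-W)_+\to0$ in measure. Also $(u^m-u_k^m)_+\to0$ in $L^1(B_R\times(0,t))$ by dominated convergence, so $(W-W_k)_+\to0$ in measure.

\emph{Step 3: for fixed $j$ every weak limit $g$ of $g^j_k$ satisfies $g\le\mu$.} Along a subsequence $P_k=Ig^j_k\to Ig$ in $L^1_{loc}$ and $P_k^p\wk\pi$, a finite measure. Let $z_k=P_k-W_k(t)$ and $z=Ig-W(t)$. Then $\Delta z_k=f_k-g^j_k-u_k(t)\ge-u_k(t)$. On $\{z_k>-L\}$ we have $W_k(t)\le2\max(P_k,L)$. By (B) and \eqref{uW},
$$
\Delta\max(z_k,-L)\ge-\min\big(u_k(t),(2sL/t)^p\big)-(2s/t)^pP_k^p .
$$
The function $\max(z_k,-L)$ lies between $-L$ and $P_k$, so by Step 2 it converges in $L^1_{loc}$. Letting $k\to\infty$ and then $L\to\infty$ gives $\Delta z\ge-u(t)-(2s/t)^p\pi$. This means $g\le\mu+(2s/t)^p\pi$. Now let $t\to\infty$.

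\emph{Step 4: conclusion.} Let $\varphi_i$ be a cut-off function equal to $1$ on $B_i$. Let $j=j(k)\to\infty$, and put $E_k=E^j_k\cup(\R^n\setminus B_j)$ and $h_k=f_k\chi_{\R^n\setminus E_k}\le g^j_k$. If $j(k)$ grows slowly enough, Steps 1 and 3 give $\Cp(E_k\cap B_R)\to0$ for all $R$ and
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\int h_k\varphi_i\le\int\varphi_i\,d\mu\quad\forall i .
\end{equation}
By Step 2 and Lemma~\ref{ordered}(ii), $W[h_k]\to W$ in measure. By \eqref{mass}, $W[h_k](t)$ is bounded in $L^p_{loc}$, so it converges in $L^1_{loc}$. Hence $S_th_k\to u(t)$ in measure by \eqref{Wtou}, and $\limsup\int\varphi_iS_th_k\le\int\varphi_iu(t)$ by \eqref{relaxed} and \eqref{limsup}. By Scheff\'e's lemma $S_th_k\to u(t)$ in $L^1_{loc}$. By part (i), $h_k\to\mu$ in $X$.

\smallskip\noindent\textbf{Part (iii).} Suppose that $u$ is continuous and $u_k\to u$ in $L^\infty_{loc}$. Then $f_k\wk\mu$ by (i). Let $K\subset B_R$ be compact with diameter at most $\delta\le1$. Using the function $\phi$ of (D) in \eqref{mass2}, we get
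$$
\int_Kf_k\le C\Big(\delta^{2s}\|u_k(t)\|_{L^\infty(B_{R+2})}+t^s\Big)\Cp(K).
$$
Letting $k\to\infty$, $\delta\to0$ and $t\to0$, in this order, gives \eqref{trace}.

Conversely assume \eqref{trace} and $f_k\wk\mu$. Fix $R,t_0>0$. By (E) and Lemma~\ref{potential} there is $\delta>0$ such that, for all large $k$ and all $x_0\in B_R$, the solution with datum $g=f_k\chi_{B_\delta(x_0)}$ vanishes for $t\ge t_0/2$. For $t\ge t_0$ we then have $W_k(t/2)\ge W[g](t/2)=W[g](t)$. By \eqref{ab} and Lemma~\ref{ordered}(i),
$$
ctu_k^m(t)\le W_k(t)-W_k(t/2)\le W_k(t)-W[g](t)\le Ct^s\delta^{-2s/p}\quad\mbox{in }B_{\delta/2}(x_0).
$$
So on each compact subset of $\R^n\times(0,\infty)$ the $u_k$ are eventually uniformly bounded, and by (A) equicontinuous. By \eqref{defect} every limit has input $\mu$, and it equals $u$ by Lemma~\ref{comparison}.
\hfill$\square$

\section{Asymptotic behaviour of solutions}

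For $\gamma>0$ write $f_\gamma(x)=\gamma^qf(\gamma x)$ and $u_\gamma(x,t)=\gamma^qu(\gamma x,\gamma^{1/\beta}t)$. If $u$ is a relaxed solution with input $\mu_t$, then $u_\gamma$ is one with input $(\mu_{\gamma^{1/\beta}t})_\gamma$. For $u=Su_0$ we have $u_\gamma=Su_{0,\gamma}$ and
$$
u_\gamma(x,t)=t^{-\alpha}v(t^{-\beta}x,\gamma^{1/\beta}t).
$$
Hence, in each of the three senses of Theorem~\ref{stability},
\begin{equation}\label{equiv}
v(\cdot,t)\to\Phi\mbox{ as }t\to\infty\quad\Longleftrightarrow\quad u_\gamma\to t^{-\alpha}\Phi(t^{-\beta}x)\mbox{ as }\gamma\to\infty .
\end{equation}
Let $\A=\{1\le|x|<2\}$.

\begin{lem}\label{glue}
Let $0\le h_j\wk\psi_0$. Suppose that $0\le w\in L^1_{loc}$ satisfies $w(x)=2^{-jq}h_j(2^{-j}x)$ on $2^j\A$ for all $j\ge1$. Then $w_\gamma\wk\psi_0$ as $\gamma\to\infty$.
\end{lem}

\begin{proof}
Since $q<n$, summing over annuli gives $\int_{B_r}w\le Cr^{n-q}$ for $r\ge1$. So $\limsup_\gamma\int_{B_r}w_\gamma\le Cr^{n-q}$ for all $r>0$, and no mass accumulates at the origin. It suffices to consider sequences $\gamma_k=2^{j_k}a_k$ with $j_k\to\infty$ and $a_k\to a\in[1,2]$. For fixed $i\in\Z$ and large $k$,
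\begin{equation}\label{annulus}
w_{\gamma_k}=(h_{j_k+i})_{2^{-i}a_k}\quad\mbox{on }2^ia_k^{-1}\A .
\end{equation}
The right hand side converges weakly to $\psi_0$ in $\R^n$, and $\psi_0$ gives no mass to spheres. This proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{profiles}.}
Let $\ell\in\mathcal L$. The input \eqref{ssinput} is invariant under the scaling and is bounded by $\psi_0\in L^1_{loc}$. By Theorem~\ref{closure} it has a unique relaxed solution $\Psi$. By uniqueness $\Psi_\gamma=\Psi$, that is, $\Psi=t^{-\alpha}\Phi_\ell(t^{-\beta}x)$. So $\Phi_\ell$ determines $\Psi$, and hence $\ell$. Differentiating \eqref{relaxed} in $t$ gives \eqref{forced}.

Suppose that $u_{0,\gamma}\wk\psi_0$ and $v\to\Phi$ in measure. By \eqref{equiv} and Theorem~\ref{closure}(i), $t^{-\alpha}\Phi(t^{-\beta}x)$ is a relaxed solution with a scale invariant input $\mu_t\le\psi_0$. This input has a density $\mu(x,t)$, which we can choose concave in $t^s$ for a.e.\ $x$. By scale invariance \eqref{ssinput} holds for a.e.\ $(x,t)$ with $\ell(\xi,t)=t^{-\alpha}\mu(t^{-\beta}\xi,1)$. By Fubini's theorem $\ell$ agrees a.e.\ with an element of $\mathcal L$. Hence $\Phi=\Phi_\ell$.

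Conversely let $\ell\in\mathcal L$. By Theorem~\ref{closure}(ii) there are $0\le h_j\in C_c^\infty$ with $h_j\wk\psi_0$ and $Sh_j\to\Psi$. By repeating terms of the sequence we can arrange that $\sup h_j=o(\inf_{r\ge2^j}\kappa(r))$. Let $0\le\eta_j\le1$ be smooth, zero near the spheres $|x|=1$ and $|x|=2$, and equal to $1$ at distance more than $1/j$ from them. Then $\eta_jh_j\wk\psi_0$. Put $w=0$ in $B_2$ and $w(x)=2^{-jq}(\eta_jh_j)(2^{-j}x)$ on $2^j\A$, $j\ge1$. This function is smooth, and $w_\gamma\wk\psi_0$ by Lemma~\ref{glue}.

Let $\gamma_k$ be as in the proof of that lemma. Along a subsequence $Sw_{\gamma_k}$ converges to a relaxed solution with input $\mu'_t\le\psi_0$. On each compact subset of the interior of $2^ia^{-1}\A$ the identity in \eqref{annulus} holds for large $k$. By Lemma~\ref{compact}, $W[h_j]$ converges in $L^1_{loc}$ locally uniformly in time. Together with the scale invariance of $\Psi$ and \eqref{Wtou}, this shows that the solutions with data $(h_{j_k+i})_{2^{-i}a_k}$ converge to $\Psi$. By Lemma~\ref{local}, $\mu_t'=\mu_t$ in the interior of every such annulus. The remaining set is Lebesgue null, so $\mu'_t=\mu_t$. Hence $Sw_\gamma\to\Psi$ as $\gamma\to\infty$, and $W[w_\gamma]$ converges as well.

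Finally choose $\max(q,0)<q'<2s$ and let
\begin{equation}\label{u0}
u_0=w+(1+|x|^2)^{-q'/2}.
\end{equation}
Then $u_0$ is smooth and positive, it satisfies the required upper bound, and $u_{0,\gamma}-w_\gamma\to0$ in $L^1_{loc}$. By Lemma~\ref{ordered}(ii) with empty sets, \eqref{Wtou} and \eqref{equiv}, $v\to\Phi_\ell$ in measure.
\hfill$\square$

\medskip\noindent\emph{Proof of Theorem~\ref{basin}.}
The solution $\psi$ is self-similar by uniqueness. It is continuous by \eqref{Lr} and Theorem~\ref{stability}(iii), applied to the constant sequence $\psi_0$. We have
$$
\Theta(u_{0,\gamma},R,\delta)=\gamma^{q-2s}\Theta(u_0,\gamma R,\gamma\delta),\qquad\Cp(\gamma^{-1}E\cap B_R)=\gamma^{2s-n}\Cp(E\cap B_{\gamma R}).
$$
So (i), (iii) and the sufficiency in (ii) follow from \eqref{equiv} and Theorem~\ref{stability}.

Suppose that $v\to\psi(\cdot,1)$ in measure. Let $E_j$ be the sets given by Theorem~\ref{stability}(ii) for the sequence $u_{0,2^j}$. Put
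$$
E=\bigcup_{j\ge1}2^j(E_j\cap\A),\qquad w=u_0\chi_{\R^n\setminus E}.
$$
Then
$$
\Cp(E\cap B_{2^J})\le\sum_{j<J}2^{j(n-2s)}\Cp(E_j\cap\A)=o(2^{J(n-2s)}),
$$
and $w_\gamma\wk\psi_0$ by Lemma~\ref{glue}. For any $\gamma_k\to\infty$, the argument following \eqref{limsup} therefore applies to $f_k=u_{0,\gamma_k}$, $E_k=\gamma_k^{-1}E$ and $h_k=w_{\gamma_k}$. It shows that $S_tw_\gamma\to\psi(t)$ in $L^1_{loc}$. By (i), $w_\gamma\to\psi_0$ in $X$.
\hfill$\square$

\medskip\noindent\emph{Proof of Corollary~\ref{yamabe}.}
Take $u_0$ as in \eqref{u0}. Since $q'<2s$, the metric $u_0^{1-m}|dx|^2$ is complete and $R^{2s-n}\int_{B_R}u_0\to\infty$. For locally bounded data with the latter property, Theorem 1.2 of \cite{Hs1} gives a global smooth positive solution satisfying \eqref{ab}. By Lemma~\ref{comparison} it is $Su_0$. As $\alpha(1-m)=2\beta-1$, the pull-back of $g(t)/t$ is $v^{1-m}|dx|^2$. The assertions now follow from Theorem~\ref{profiles}.
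\hfill$\square$

\end{document}
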